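\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xt}{\widetilde{\mathsf{X}}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{\mathbb{N}_0}
\newcommand{\MM}{\mathbf{M}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Prim}{Prim}
\title{Realizing $C^*$-algebras by subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which simple $C^*$-algebras are isomorphic to the algebra $\Oo_\X$ of a one-sided subshift $\X$ over a finite alphabet. They are the unital UCT Kirchberg algebras with free $K_1$-group and the unital, simple, infinite-dimensional AF-algebras. We also show that a unital purely infinite $C^*$-algebra with finitely many ideals has the form $\Oo_\X$ if and only if it is separable, nuclear and of real rank zero, and its simple subquotients satisfy the UCT and have free $K_1$-groups.

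\vspace{3mm}
\noindent\textit{Keywords:} $C^*$-algebras, subshifts, Kirchberg algebras, AF-algebras, graph algebras, $K$-theory.

\vspace{3mm}
\noindent Mathematics Subject Classification 2020: Primary: 46L55, Secondary: 46L35, 37B10.
\end{abstract}

\section{Introduction}

The algebras of Cuntz and Krieger \cite{CK} gave operator algebraists new examples, and gave dynamicists a new view of the invariants of subshifts of finite type. Matsumoto \cite{Ma97} extended the construction to general subshifts. After the corrections in \cite{CM}, Carlsen \cite{Ca08} defined the universal algebra $\Oo_\X$ for every one-sided subshift $\X$ over a finite alphabet, whether or not the shift is surjective. The question of what this extension gains has two forms: which $C^*$-algebras arise, and which values can their $K$-theory take?

For subshifts of finite type much is known. In particular, Bentmann \cite{Be} characterized the purely infinite Cuntz-Krieger algebras abstractly. Sofic shifts give no further algebras \cite{Ca03}. Beyond the sofic case there are computations for particular families, such as the $\beta$-shifts \cite{KMW}, the context free shift \cite{Ma99} and certain minimal shifts \cite{CE}. There are criteria for simplicity \cite{Th,DE}, and it follows from \cite{CT} that a simple $\Oo_\X$ is purely infinite when the shift is surjective. Over infinite alphabets every unital Exel-Laca algebra occurs \cite{BCGW}. Over finite alphabets we know of no earlier description of the range, even among simple algebras. One difficulty is that the local homeomorphism underlying $\Oo_\X$ cannot be prescribed: it is a cover which the follower sets of $\X$ force upon us.

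In this paper we will settle the simple case. A simple $C^*$-algebra has the form $\Oo_\X$ if and only if it is a unital UCT Kirchberg algebra with free $K_1$-group, or a unital infinite-dimensional AF-algebra (Theorem \ref{simple}). Every algebra of the first kind comes from a subshift with specification on four letters, and every algebra of the second kind from a non-surjective subshift on two letters. For instance, the binary sequences whose gaps between successive ones strictly increase give the CAR algebra (Remark \ref{car}).

We will also describe the purely infinite algebras $\Oo_\X$ with finitely many ideals, which are the direct generalization of the Cuntz-Krieger algebras satisfying condition (II). The only restrictions are separability, nuclearity, real rank zero, and the UCT and freeness of $K_1$ for the simple subquotients (Theorem \ref{pi}). With infinitely many ideals a further obstruction appears (Remark \ref{infinite}). We do not determine the range in that case, nor for non-simple algebras which are not purely infinite.

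The new ingredients are two constructions of subshifts whose follower sets can be controlled exactly (Sections \ref{sgraph} and \ref{saf}). The algebras are then identified by classification theorems. The use of two-term resolutions in ideal-related $KK$-theory follows Bentmann and Meyer \cite{BM,Be}. That an AF-algebra can come from a groupoid with isotropy was discovered by Mitscher and Spielberg \cite{MS} for the Effros-Shen algebras, also by way of classification. We rely on Wei's recent theorem \cite{We} that every $\Oo_\X$ has finite nuclear dimension.

\section{Notation and preliminaries}\label{sprelim}

A \emph{system} is a pair $(Y,T)$, where $Y$ is a second countable, locally compact, totally disconnected Hausdorff space and $T:Y\to Y$ is a local homeomorphism. We write $\Oo(Y,T)$ for the $C^*$-algebra of its amenable Deaconu-Renault groupoid. Orbits are orbits of this groupoid. A set $W$ is \emph{invariant} if $T^{-1}W=W$, and a point is \emph{aperiodic} if it is not eventually periodic. The operator $L$ on the free abelian group $C_c(Y,\Z)$ is given by
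\[ (Lf)(y)=\sum_{Tz=y}f(z). \]
We will use the following standard facts.

\begin{itemize}
\item[(S1)] $\Oo(Y,T)$ is separable and nuclear and satisfies the UCT. Its gauge invariant ideals are the $\Oo(W,T)$ with $W$ open and invariant, and $\Oo(W,T)/\Oo(W',T)=\Oo(W\setminus W',T)$ for $W'\subseteq W$ \cite{Ka04,Ka06}.
\item[(S2)] If aperiodic points are dense in every closed invariant set, then every ideal is of this form. The algebra is simple if and only if every orbit is dense and there is an aperiodic point \cite[Section 4.3]{Si}. A simple $\Oo(Y,T)$ is purely infinite if every non-empty open set contains a compact open set which some bisection maps onto a proper subset of itself \cite[Proposition 2.4]{AD}.
\item[(S3)] The Toeplitz algebra $\Tt(Y,T)$ is the groupoid algebra of the partial map $(y,n)\mapsto(Ty,n-1)$, $n\ge1$, on $Y\times(\No\cup\{\infty\})$ \cite{Ye}. The set where $n<\infty$ gives an ideal $J(Y,T)$ with quotient $\Oo(Y,T)$. The inclusion $j:C_0(Y)\to J(Y,T)$ at $n=0$ and the canonical inclusion $\iota:C_0(Y)\to\Tt(Y,T)$ are isomorphisms on $K$-theory \cite[Section 8]{Ka04}.
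\end{itemize}
If $T$ is injective on a compact open set $P$, then $\iota(1_P)-j(1_P)$ is a projection equivalent to $\iota(1_{TP})$. So the inclusion of $J(Y,T)$ in $\Tt(Y,T)$ induces $1-L$, and we get the exact sequence
\begin{equation}\label{K}
0\to K_1(\Oo(Y,T))\to C_c(Y,\Z)\xrightarrow{1-L}C_c(Y,\Z)\to K_0(\Oo(Y,T))\to0.
\end{equation}

A \emph{subshift} is a non-empty closed set $\X\subseteq\mathfrak a^{\No}$, with $\mathfrak a$ finite, such that $\sigma(\X)\subseteq\X$ for the left shift $\sigma$. For words $\mu,\nu$ we put
\[ F(\mu)=\{x\in\X\mid\mu x\in\X\},\quad C(\mu)=\mu F(\mu),\quad C(\mu,\nu)=\nu\bigl(F(\mu)\cap F(\nu)\bigr). \]
The \emph{cover} $\Xt$ is the Stone space of the Boolean algebra of subsets of $\X$ generated by the $C(\mu,\nu)$. We identify the members of this Boolean algebra with the clopen subsets of $\Xt$, and $C(\Xt,\Z)$ with a ring of functions on $\X$. The set $\X$ is a dense subset of $\Xt$, and $\sigma$ extends to a local homeomorphism $T$ of $\Xt$ which maps $C(a)$ homeomorphically onto $F(a)$ for each letter $a$. The identity of $\X$ extends to a continuous equivariant map $\pi:\Xt\to\X$. The algebra of \cite{Ca08} is $\Oo_\X=\Oo(\Xt,T)$; see \cite[Section 2]{BC}.

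Let $(\lambda_\nu f)(x)$ be $f(\nu x)$ if $\nu x\in\X$, and $0$ otherwise. Each $\lambda_\nu$ is a multiplicative endomorphism of $C(\Xt,\Z)$ \cite[Section 4]{Ca08}, and $L^n=\sum_{|\nu|=n}\lambda_\nu$. The next lemma is the reduction behind Matsumoto's $K$-theory formula \cite{Ma98}.

\begin{lemma}\label{ring}
Let $R\subseteq C(\Xt,\Z)$ be a subring with $1\in R$ and $\lambda_aR\subseteq R$ for every letter $a$. If $f\in C(\Xt,\Z)$, then $\lambda_\nu f\in R$ for all sufficiently long $\nu$. In particular $L^nf\in R$ for large $n$.
\end{lemma}

\begin{proof}
The functions with this property form a ring. It contains the generators $1_{C(\mu,\eta)}$, because for $|\nu|=|\eta|$ the function $\lambda_\nu1_{C(\mu,\eta)}$ is either $0$ or $(\lambda_\mu1)(\lambda_\eta1)$.
\end{proof}

\section{Presentations of $C^*$-algebras over finite spaces}\label{spres}

We fix a finite $T_0$-space $\Pi$. We let $U_p$ be the smallest open set containing $p$, and write $q\preceq p$ if $q\in U_p$. A $C^*$-algebra $A$ over $\Pi$ has an ideal $A(U)$ for each open set $U$, and a subquotient $A(S)$ for each locally closed set $S$. It is \emph{tight} if $U\mapsto A(U)$ is a bijection onto the ideals of $A$.

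A \emph{typed group} is a free abelian group $M$ with a countable basis, each element of which has a type in $\Pi$. We let $M(S)$ be the span of the basis elements with type in $S$. A homomorphism is \emph{filtered} if it maps $M(U)$ into $M'(U)$ for each open $U$. We write $\MM$ for $c_0$ of the basis, regarded as a $C^*$-algebra over $\Pi$.

The first three of the following facts are in \cite[Sections 3 and 4]{MN}.
\begin{itemize}
\item[(K1)] The separable $C^*$-algebras over $\Pi$ form a triangulated category under $KK(\Pi)$. Mapping cone triangles are exact, and the functors $K_*(A(S))$ are homological.
\item[(K2)] A morphism $\MM\to B$ is the same as a choice of an element of $K_0(B(U_p))$ for each basis element of type $p$. So the morphisms $\MM\to\MM'$ are the filtered homomorphisms.
\item[(K3)] The bootstrap class $\mathcal B(\Pi)$ is a triangulated subcategory which contains every nuclear $A$ for which all $A(p)$ satisfy the UCT. A morphism in $\mathcal B(\Pi)$ is invertible if it induces isomorphisms on all $K_*(A(p))$, or equivalently on all $K_*(A(U))$.
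\item[(K4)] Let $A$ and $B$ be separable, nuclear, tight over $\Pi$, and with purely infinite simple subquotients. They are then $\Oo_\infty$-stable \cite[Theorem 4.3]{TW}. If they are $KK(\Pi)$-equivalent, they are stably isomorphic. If they are unital and the equivalence preserves the class of the unit, they are isomorphic \cite{Ki,Ga}.
\end{itemize}

\begin{definition}
A \emph{presentation} is a filtered homomorphism $d:M_1\to M_0$. The basis elements of $M_0$ are its \emph{generators}, and those of $M_1$ its \emph{relations}. We specify a relation by its image under $d$. Let $\Cone(d)$ be the third term of an exact triangle on $d:\MM_1\to\MM_0$. We say that $d$ \emph{presents} $A$ if $\Cone(d)$ is $KK(\Pi)$-equivalent to $A$. For $u\in M_0$, we say that $(d,u)$ presents $A$ if an equivalence can be chosen which takes the class of $u$ to $[1_A]$.
\end{definition}

\begin{lemma}\label{compare}
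Let $B_1\xrightarrow{\delta}B_0\xrightarrow{\varepsilon}A\to B_1[1]$ be an exact triangle in $\mathcal B(\Pi)$ with $K_1(B_i(U))=0$ for all open $U$. Let $d$ be a presentation, and let $\rho_i:\MM_i\to B_i$ satisfy $\delta\rho_1=\rho_0d$. Suppose that for each open $U$ they map the kernel and cokernel of $d|_{M_1(U)}:M_1(U)\to M_0(U)$ isomorphically onto those of $K_0(B_1(U))\to K_0(B_0(U))$. Then there is an equivalence $\Cone(d)\to A$ which takes the class of each $u\in M_0$ to $(\varepsilon\rho_0)_*u$.
\end{lemma}

\begin{proof}
Complete $(\rho_1,\rho_0)$ to a morphism of triangles. Over $U$, the $K_1$- and $K_0$-groups of the third terms are these kernels and cokernels. So (K3) applies.
\end{proof}

We will change presentations by \emph{elimination}. Suppose that $N$ is a set of generators with a rank function $N\to\No$. Suppose that to the elements $g\in N$ are assigned distinct relations $\pm g+w_g$, each of the same type as $g$, where $w_g$ involves only generators outside $N$ and generators of smaller rank. We may then delete these generators and relations, and substitute for the deleted generators in the other relations and in $u$. This is the quotient by a subcomplex which is acyclic over every open set. By Lemma \ref{compare} it does not change what is presented. Neither does replacing $d$ by $-d$.

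For the next lemma compare \cite{Be}, where the $K$-groups are finitely generated.

\begin{lemma}\label{exists}
Let $A\in\mathcal B(\Pi)$ be unital. Suppose that for each $p$ the group $K_1(A(p))$ is free and $K_0(A(U_p))\to K_0(A(p))$ is surjective. Then $A$ is presented by a pair $(d,u)$, where $d:M\to M$ and $M$ has basis elements of every type.
\end{lemma}

\begin{proof}
By (K2) there is a morphism $\MM_0\to A$ such that $M_0(p)\to K_0(A(p))$ is surjective for each $p$. Embed it in an exact triangle $D\to\MM_0\to A\to D[1]$. Then $K_1(D(p))=0$. The group $K_0(D(p))$ is an extension of a subgroup of $M_0(p)$ by $K_1(A(p))$, so it is free. By induction on $|S|$ we have $K_1(D(S))=0$ for all locally closed $S$. Hence a basis of $K_0(D(p))$ lifts to $K_0(D(U_p))$. These lifts define a morphism $\MM_1\to D$, which is invertible by (K3). This gives a presentation of $A$. Since $K_1(D)=0$, the class $[1_A]$ comes from some $u\in M_0$.

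Finally, add infinitely many generators $g$ of each type, each with the relation $g$. There are now countably infinitely many generators and relations of each type, so we may identify $M_1$ with $M_0$.
\end{proof}

\begin{proposition}\label{toeplitz}
Let $(Y,T)$ be a system and $\tau:Y\to\Pi$ a continuous map with $\tau T=\tau$. Let $R\subseteq C_c(Y,\Z)$ be a typed group such that
\begin{itemize}
\item[a)] $R(U)=R\cap C_c(\tau^{-1}U,\Z)$ for all open $U$,
\item[b)] $LR\subseteq R$, and for each $f\in C_c(Y,\Z)$ there is an $n$ with $L^nf\in R$.
\end{itemize}
Then $1-L:R\to R$ presents $\Oo(Y,T)$. If $Y$ is compact and $1\in R$, then $(1-L,1)$ presents $\Oo(Y,T)$.
\end{proposition}

\begin{proof}
The algebras $J$, $\Tt$ and $\Oo$ of (S3) are $C^*$-algebras over $\Pi$. Their subquotients over $S$ are the corresponding algebras of the system $\tau^{-1}S$, so they belong to $\mathcal B(\Pi)$. The canonical map from $J$ to the mapping cone of $\Tt\to\Oo$ is invertible by excision and (K3). Thus $J\to\Tt\to\Oo$ is part of an exact triangle.

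By (K2), the maps $j$ and $\iota$ give morphisms $\mathbf R\to J$ and $\mathbf R\to\Tt$, and these intertwine $1-L$ with the inclusion $J\to\Tt$. By a) and b), $L$ is locally nilpotent on $C_c(\tau^{-1}U,\Z)/R(U)$, so $1-L$ is bijective on this quotient. Hence Lemma \ref{compare} applies.
\end{proof}

\section{The subshift associated with a graph}\label{sgraph}

We will now encode a countable graph in a subshift over a finite alphabet. The graph is used only to specify forbidden words, and this keeps the follower sets simple.

\begin{definition}
A \emph{graph over $\Pi$} is a countable directed graph $E$ whose vertices have types in $\Pi$, with every type occurring, such that
\begin{itemize}
\item[a)] each vertex emits finitely many edges, at least two of which are loops,
\item[b)] there is a path from $v$ to $w$ if and only if the type of $w$ is $\preceq$ the type of $v$.
\end{itemize}
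Its vertex set $V$ is the basis of a typed group, on which we put $d_E(v)=v-\sum_\epsilon r(\epsilon)$. The sum is over the edges emitted by $v$, and $r(\epsilon)$ is the end vertex of $\epsilon$.
\end{definition}

The next lemma is a familiar device; compare \cite{Sz}.

\begin{lemma}\label{double}
Let $d:M\to M$ be filtered, where the basis $I$ of $M$ has elements of every type. There is a graph $E$ over $\Pi$ with vertices $I\sqcup\{\bar g\mid g\in I\}$ such that $d_E(\bar g)=-\bar g-g$, and such that eliminating the $\bar g$ by these relations turns $d_E$ into $-d$.
\end{lemma}

\begin{proof}
Write $d=d^+-d^-$ with $d^\pm$ filtered and with non-negative entries. Let $\bar g$ have the type of $g$. It emits two loops and one edge to $g$. Let $g$ emit one loop and, for each $g'\in I$, a further $d^+_{g'g}$ edges to $g'$ and $d^-_{g'g}$ edges to $\bar g'$. Putting $\bar g'=-g'$ turns $d_E(g)$ into $-d(g)$.

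We may add the same non-negative filtered matrix to $d^+$ and $d^-$. Enumerate the elements of type $p$ as $g^p_1,g^p_2,\dots$. Add the matrix with entry $1$ at $(g^p_i,g^p_k)$ for $|i-k|\le1$, and at $(g^q_1,g^p_1)$ for $q\prec p$. Then a) and b) hold.
\end{proof}

For the rest of this section, $E$ is a graph over $\Pi$ with a chosen vertex $s_p$ of each type $p$. We first spread each vertex out along a line, much as in \cite{DT}. Let $\widehat V$ consist of $V$ and two new elements $\epsilon^-,\epsilon^+$ for each edge $\epsilon$. They have the types of the initial and the end vertex of $\epsilon$, respectively. For $v\in V$, list the incoming edges as $\eta_1,\eta_2,\dots$ and the outgoing edges as $\epsilon_1,\dots,\epsilon_k$, with $\epsilon_k$ a loop. Define partial maps of $\widehat V$ by
\[
\alpha:\ \cdots\mapsto\eta_2^+\mapsto\eta_1^+\mapsto v\mapsto\epsilon_1^-\mapsto\cdots\mapsto\epsilon_k^-,
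\qquad \beta:\ \epsilon^-\mapsto\epsilon^+.
\]
Both are injective.

Our alphabet has four letters $a_p,b_p,m_p,t_p$ of each type $p$. The letter $a_p$ \emph{leads} from $v$ to $\alpha(v)$, and $b_p$ leads from $v$ to $\beta(v)$, provided that $v$ has type $p$ and the image is defined. A word leads from $v$ to $v'$ if its letters do so in succession. The empty word leads from $v$ to $v$. We note three properties:
\begin{itemize}
\item[(i)] From each $v\in\widehat V$ of type $p$, some word in $a_p,b_p$ leads to $s_p$. This uses that $\epsilon_k$ is a loop.
\item[(ii)] To each $v\in\widehat V$, some word leads from one of the $s_p$.
\item[(iii)] No word beginning with $b_p$ leads from $s_p$.
\end{itemize}

\begin{definition}
The subshift $\X_E$ consists of the sequences $x$ such that
\begin{itemize}
\item[a)] the type of $x_{i+1}$ is $\preceq$ the type of $x_i$ for all $i$,
\item[b)] $x$ has no subword $m_p\,w\,t_q$ in which $w$ leads from $s_p$ to $s_q$.
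\end{itemize}
\end{definition}

Write $\X=\X_E$. Let $\X_p$ be the set of $x\in\X$ whose first letter has type $p$, and let $\X_{\preceq p}=\bigcup_{q\preceq p}\X_q$. For $v\in\widehat V$, let $O_v$ be the set of $x\in\X$ which begin with a word $wt_q$, where $w$ leads from $v$ to $s_q$. Then
\begin{equation}\label{foll}
F(a_p)=F(b_p)=F(t_p)=\X_{\preceq p},\qquad F(m_p)=\X_{\preceq p}\setminus O_{s_p}.
\end{equation}
In particular $\sigma(\X)=\X$. We denote the indicator functions of $\X_p$, $\X_{\preceq p}$ and $O_v$ by $e_p$, $f_p$ and $o_v$. We give $e_p$ the type $p$, and $o_v$ the type of $v$.

The types of the letters of $\pi(y)$ are eventually constant for each $y\in\Xt$. Let $\tau(y)$ be their eventual value. For open $U$, we have $\tau(y)\in U$ if and only if some letter has type in $U$. So $\tau:\Xt\to\Pi$ is continuous, and it is surjective and satisfies $\tau T=\tau$.

\begin{lemma}\label{R}
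The functions $e_p$ and $o_v$ form a basis of a ring $R$ which satisfies the hypotheses of Lemma \ref{ring} and Proposition \ref{toeplitz}. Moreover,
\begin{equation}\label{L}
Le_p=4f_p-o_{s_p},\qquad Lo_v=o_{\alpha(v)}+o_{\beta(v)}+\delta_{v,s_p}f_p
\end{equation}
for $v$ of type $p$, where undefined terms are zero.
\end{lemma}

\begin{proof}
If $v$ has type $p$, then $O_v\subseteq\X_p$. A point of $O_v$ determines $w$ and $q$, and hence determines $v$, because $\alpha$ and $\beta$ are injective. So the $O_v$ are pairwise disjoint, and $R$ is a ring containing $1=\sum_pe_p$.

The point $a_p^\infty$ lies in $\X_p$ and in no $O_v$. By (i), each $O_v$ of type $p$ contains a point $wt_pa_p^\infty$ whose letters all have type $p$. Evaluation at these points shows that our functions are linearly independent. It also shows that an element of $R$ which vanishes on $\tau^{-1}(p)$ has no component of type $p$. Since $\X_p\subseteq\tau^{-1}(U_p)$, this gives a) of Proposition \ref{toeplitz}.

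Let $v$ have type $p$. Letters of other types annihilate $e_p$ and $o_v$, and by \eqref{foll} the remaining ones act as follows:
\[
\begin{array}{c|cccc}
&\lambda_{a_p}&\lambda_{b_p}&\lambda_{t_p}&\lambda_{m_p}\\ \hline
e_p&f_p&f_p&f_p&f_p-o_{s_p}\\
o_v&o_{\alpha(v)}&o_{\beta(v)}&\delta_{v,s_p}f_p&0
\end{array}
\]
The first row shows that $o_{s_p}\in C(\Xt,\Z)$. The second row and (ii) then show that every $o_v$ is in $C(\Xt,\Z)$. The table also gives invariance of $R$ and \eqref{L}. Condition b) follows from Lemma \ref{ring}.
\end{proof}

\begin{lemma}\label{cyl}
If a clopen set $P\subseteq\Xt$ meets $\tau^{-1}(p)$, then there is a word $\kappa$ with $C(\kappa)\subseteq P$ and $F(\kappa)=\X_{\preceq p}$.
\end{lemma}

\begin{proof}
Take $y\in P$ with $\tau(y)=p$. Let $\nu$ be a prefix of $\pi(y)$ so long that the next letter has type $p$ and $\lambda_\nu1_P\in R$. Then $\lambda_\nu1_P$ is the indicator function of a set $Q\subseteq F(\nu)$ which meets $\X_p$ and satisfies $\nu Q\subseteq P$.

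As $1_Q\in R$, the set $Q$ contains either some $O_v$ of type $p$, or all of $\X_p\setminus\bigcup_vO_v$. In the first case put $\mu=wt_p$, where $w$ leads from $v$ to $s_p$. In the second put $\mu=m_pb_p$. In both cases $C(\mu)\subseteq Q$ and $F(\mu)=\X_{\preceq p}$, using (iii) in the second. Take $\kappa=\nu\mu$.
\end{proof}

\begin{proposition}\label{model}
The algebra $\Oo_{\X_E}$ is tight over $\Pi$, and its simple subquotients are purely infinite. It is presented by the generators $V\sqcup\{e_p\mid p\in\Pi\}$, the element $u=\sum_pe_p$, and the following relations of type $p$:
\begin{equation}\label{rel}
d_E(v)-\delta_{v,s_p}f_p\quad(v\in V\text{ of type }p),\qquad e_p-4f_p+s_p.
\end{equation}
Here $f_p=\sum_{q\preceq p}e_q$.
\end{proposition}

\begin{proof}
An open invariant set which meets $\tau^{-1}(p)$ contains $\X_{\preceq p}$ by Lemma \ref{cyl}, and therefore contains $\tau^{-1}(U_p)$. So the open invariant sets are exactly the $\tau^{-1}(U)$ with $U$ open.

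For $\kappa$ as in Lemma \ref{cyl}, the set $C(\kappa)\cap\tau^{-1}(p)$ is compact and open in $\tau^{-1}(p)$. It contains $\kappa z$ for every aperiodic $z\in\{a_p,b_p\}^{\No}$. Thus aperiodic points are dense in each fibre of $\tau$, and (S2) gives tightness. The bisection $\kappa z\mapsto\kappa a_pz$ maps this set into itself and misses $\kappa b_p^\infty$. So $\Oo_\X(p)$ is purely infinite by (S2).

By Lemma \ref{R} and Proposition \ref{toeplitz}, the pair $(1-L|_R,1)$ presents $\Oo_\X$. Eliminate each $o_{\epsilon^\pm}$ by its own relation. As rank we use the length of the longest path in $\widehat V$ to a first point of $V$, which is finite. This replaces $o_{\epsilon^+}$ by $o_{r(\epsilon)}$, and $o_{\epsilon_i^-}$ by $\sum_{l\ge i}o_{r(\epsilon_l)}$. Writing $v$ for $o_v$, we are left with \eqref{rel}.
\end{proof}

\section{The purely infinite $C^*$-algebras associated with subshifts}

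We can now prove the first main result. Pure infiniteness is meant in the sense of \cite{KR}; it passes to ideals and quotients.

\begin{theorem}\label{pi}
Let $A$ be a unital purely infinite $C^*$-algebra with finitely many ideals. The following conditions are equivalent:
\begin{itemize}
\item[a)] $A\cong\Oo_\X$ for some subshift $\X$.
\item[b)] $A\cong\Oo_\X$ for a subshift on $4|\Prim A|$ letters with $\sigma(\X)=\X$.
\item[c)] $A$ is separable, nuclear and of real rank zero, and each simple subquotient of $A$ satisfies the UCT and has free $K_1$-group.
\item[d)] $A$ is stably isomorphic to the $C^*$-algebra of a countable graph.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly b) implies a).

Assume a) or d). Then $A$ is stably isomorphic to some $\Oo(Y,T)$. For d), we use \cite{DT} to make the graph row-finite and without sinks, and take its infinite path space. The circle has no non-trivial finite quotient, so the gauge action fixes each of the finitely many ideals. By (S1) all subquotients come from systems. They satisfy the UCT, and they have free $K_1$-groups by \eqref{K}. Restriction $C_c(W,\Z)\to C_c(W\setminus W',\Z)$ is surjective, so \eqref{K} also shows that $K_0(I)\to K_0(I/I')$ is surjective for all ideals $I'\subseteq I$. A separable purely infinite algebra with this property and finitely many ideals has real rank zero \cite[Theorem 4.2]{PR}. Thus c) holds.

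Assume c), and put $\Pi=\Prim A$. In real rank zero projections lift from quotients, so $K_0(A(U_p))\to K_0(A(p))$ is surjective. By Lemma \ref{exists}, $A$ is presented by some $(d,u)$ with $d:M\to M$. Write $u=\sum_pu_p$ with $u_p\in M(p)$. Add to $M$ a new basis element $s_p$ of each type, and extend $d$ to $d'$ by
\[ d'(s_p)=-\sum_{q\preceq p}u_q. \]
Let $E$ be the graph which Lemma \ref{double} gives for $d'$, with the $s_p$ as chosen vertices. In \eqref{rel}, eliminate the barred vertices. The remaining relations are
\[
-d(g)\quad(g\text{ in the basis of }M),\qquad \sum_{q\preceq p}(u_q-e_q),\qquad e_p-4f_p+s_p.
\]
The generator $s_p$ occurs only in the last of these, so we can eliminate it. The middle relations then eliminate the $e_p$, ranked by their height in $\Pi$, and they give $e_p=u_p$. What is left is $(-d,u)$. Hence the same pair presents $A$ and $\Oo_{\X_E}$. By Proposition \ref{model} and (K4) we get $A\cong\Oo_{\X_E}$, which is b).

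For d), let $E$ instead be the graph which Lemma \ref{double} gives for $d$. It satisfies condition (K), and its hereditary saturated sets are the sets of vertices with type in an open subset of $\Pi$. So $C^*(E)$ is tight over $\Pi$ with purely infinite simple subquotients \cite{BPRS}. Apply Proposition \ref{toeplitz} to the infinite path space, with $\tau$ the eventual type and $R$ spanned by the cylinders of the vertices. It shows that $d_E$, and hence $d$, presents $C^*(E)$. Now d) follows from (K4).
\end{proof}

\begin{remark}\label{spec}
Suppose that $\Pi$ is one point. By (iii), the word $\mu\,mb\,\nu$ occurs in $\X_E$ whenever $\mu$ and $\nu$ do, so $\X_E$ has specification. Kirchberg algebras have real rank zero and realize all countable $K$-groups. So the triples $(K_0,[1],K_1)$ of four-letter subshifts with specification already exhaust all $(G_0,g,G_1)$ with $G_0$ countable abelian, $g\in G_0$ and $G_1$ countable free abelian. By \eqref{K}, no subshift has other $K$-theory.
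\end{remark}

\begin{remark}\label{infinite}
With infinitely many ideals, c) and d) together do not imply a). Take the graph with vertices $v_1,v_2,w_1,w_2,\dots$, infinitely many loops at each vertex, and an edge from each $v_i$ to each $w_n$. The full corner $A$ of its algebra at $v_1,v_2$ is unital and purely infinite, and satisfies c) and d).

Suppose that $A\cong\Oo_\X$. As $\Prim A$ is countable, the stabilizer of a primitive ideal is a closed subgroup of countable index in the circle. So all ideals are gauge invariant. Let $W_i$ and $Z_n$ be the open invariant sets corresponding to the ideals generated by $v_i$ and $w_n$. Then $W_1\cup W_2=\Xt$ and $W_1\cap W_2=\bigsqcup_nZ_n$, and each $Z_n$ is minimal. Every open invariant set not contained in $W_1\cap W_2$ contains all the $Z_n$.

Choose a clopen set $P\subseteq W_1$ whose complement lies in $W_2$. The compact set $P\triangle T^{-1}P$ lies in $W_1\cap W_2$, so it misses some $Z_n$. By minimality, $Z_n$ lies inside $P$ or inside its complement. But neither of these two open sets is contained in $W_1\cap W_2$, so both meet $Z_n$. This is a contradiction.
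\end{remark}

\section{The structure of $\Oo_\X$ when it is simple}

We next find the restrictions on a simple $\Oo_\X$. For surjective shifts, pure infiniteness is known from \cite{CT}.

\begin{proposition}\label{dich}
Suppose that $\Oo_\X$ is simple. If it has no tracial state, it is a UCT Kirchberg algebra with free $K_1$-group. If it has a tracial state, it is an infinite-dimensional AF-algebra, and $\sigma^{n+1}(\X)\ne\sigma^n(\X)$ for all $n$.
\end{proposition}

\begin{proof}
Put $Y=\Xt$ and $A=\Oo_\X$. By (S2), all orbits are dense and $Y$ is infinite, so all orbits are infinite. The nuclear dimension of $A$ is finite \cite[Theorem 1.1]{We}, so $A$ is $\mathcal Z$-stable \cite{Wi}. If $A$ has no tracial state, it is therefore purely infinite \cite{Ro}, and (S1) and \eqref{K} finish this case.

Suppose that $A$ has a tracial state. It restricts to an \emph{invariant measure}, that is, a probability measure $\omega$ on $Y$ with $\int Lf\,d\omega=\int f\,d\omega$ for all $f\in C(Y,\Z)$. Since all orbits are dense, $\omega$ has full support.

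We claim that $Y_\infty=\bigcap_nT^nY$ has empty interior. Suppose that it contains a non-empty open set $P$. The open sets $T^{-k}T^lP$ cover $Y$, and $TY_\infty\subseteq Y_\infty$. By compactness $T^NY\subseteq Y_\infty$ for some $N$. So $Z=T^NY$ is clopen and $TZ=Z$. Then $L1_Z\ge1_Z$. The two functions have the same integral, so they are equal, and $T$ is injective on $Z$.

Hence $\sigma$ is injective on the subshift $\sigma^N(\X)$. By compactness there is a $k$ such that $x_1\cdots x_k$ determines $x_0$ in this subshift. Every long word in it is then determined by its last $k$ letters, so it is finite. Then $\X$ and $Y$ are finite, a contradiction. The claim follows. Since $T^nY$ is the closure of $\sigma^n(\X)$ in $Y$ and is open, the sets $\sigma^n(\X)$ decrease strictly.

Let $f$ be a continuous function on $Y$ with values in $\Z$ or $\Z/k$, and suppose that $Lf=f$. Then $f=L^nf$ vanishes outside $T^nY$ for every $n$, so $f=0$ by the claim. The case of $\Z$ gives $K_1(A)=0$. The case of $\Z/k$ shows that $kg=(1-L)f$ forces $f$ to be divisible by $k$. So $K_0(A)$ is torsion free.

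We now turn to the traces. Given $n$, choose $n$ points of one orbit, and disjoint clopen neighbourhoods of them which are carried onto each other by bisections. Let $P$ be one of these. Then $\omega(P)\le1/n$ for every invariant measure $\omega$. As all orbits are dense, $Y$ has a finite clopen partition whose members are carried into $P$ by bisections. This has two consequences.

First, each orbit meets $\{y\mid T^ky=y\}$ in at most $k$ points, so this set has measure at most $k\omega(P)\le k/n$. As $n$ is arbitrary, almost every point is aperiodic. By \cite[Theorem 1.3]{Ne}, restriction to $C(Y)$ identifies the simplex $\Delta$ of tracial states with the simplex of invariant measures.

Second, each $f\in C(Y,\Z)$ has the same $K_0$-class as some $f'$ supported in $P$. For $k\ge1$ write $f'=kg+r$ with $g,r\in C(Y,\Z)$ and $0\le r\le k1_P$. Then $|\int(f/k-g)\,d\omega|\le1/n$ for all invariant $\omega$. Since the functions $f/k$ are dense in $C(Y,\mathbb R)$, the image of $K_0(A)$ in $\Aff(\Delta)$ is dense.

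By $\mathcal Z$-stability, the non-zero positive elements of $K_0(A)$ are those which are strictly positive on $\Delta$ \cite{Ro}. A torsion free group with dense image in $\Aff(\Delta)$, ordered in this way, is a non-cyclic simple dimension group with state space $\Delta$ \cite[Chapter 14]{Go}. So $A$ has the Elliott invariant of a unital, simple, infinite-dimensional AF-algebra \cite{EHS}. The Elliott invariant classifies the separable, unital, simple, infinite-dimensional UCT algebras of finite nuclear dimension \cite[Corollary D]{TWW}. Hence $A$ is AF.
\end{proof}

\section{Simple AF-algebras are associated with subshifts}\label{saf}

It remains to realize the AF-algebras. We fix a function $h:\No\to\{-1,0,1,\dots\}$ with $h(j)<j$ for all $j$ and $h(j)\to\infty$. It need not be monotone.

\begin{definition}
The subshift $\X_h$ consists of the binary sequences which have no subword $0^k\,1\,0^j\,1$ with $k\ge0$ and $k>h(j)$. We let $H_h$ be the abelian group with generators $g_k$, $k\ge-1$, and relations
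\begin{equation}\label{Hh}
g_k=g_{k+1}+\sum_{h(j)=k}g_j.
\end{equation}
We let $H_h^+$ be the monoid generated by the $g_k$.
\end{definition}

Write $\X=\X_h$. Put $G_{-1}=\X$, and $G_k=F(0^k1)$ for $k\ge0$. Then
\[ G_k=\X\setminus\bigcup_{h(j)<k}C(0^j1). \]
The union is finite, so $G_k$ is clopen in $\X$. Let $\gamma_k$, $e_i$ and $c_{j,k}$ be the indicator functions of $G_k$, $F(0^i)$ and $0^j1G_k$, where $i\ge0$ and $0\le j\le k$. Let $R$ be the span of the $e_i$ and the $c_{j,k}$.

A point $0^j1x$ lies in $F(0^i)$ if and only if $x\in G_{i+j}$. Hence
\[ e_ie_{i'}=e_{\max(i,i')},\quad e_ic_{j,k}=c_{j,\max(k,i+j)},\quad c_{j,k}c_{j',k'}=\delta_{j,j'}c_{j,\max(k,k')}. \]
Moreover $e_0=1$ and
\begin{equation}\label{act}
\begin{gathered}
\gamma_k=e_0-\sum_{h(j)<k}c_{j,j},\qquad\lambda_0e_i=e_{i+1},\qquad\lambda_1e_i=\gamma_i,\\
\lambda_0c_{j+1,k}=c_{j,k},\qquad\lambda_1c_{0,k}=\gamma_k,\qquad\lambda_1c_{j+1,k}=\lambda_0c_{0,k}=0.
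\end{gathered}
\end{equation}
So $R$ satisfies the hypotheses of Lemma \ref{ring}.

For $j\le h(j')$, the cylinder $C(0^j10^{j'}1)=0^j10^{j'}1\,G_{j'}$ is non-empty. On it, the function $f=\sum m_ie_i+\sum n_{j,k}c_{j,k}$ has the constant value
\begin{equation}\label{val}
\sum_{i\le h(j')-j}m_i+\sum_{k\le h(j')}n_{j,k}.
\end{equation}
Since $h$ is unbounded, $h(j')-j$ takes any given non-negative value with $j$ arbitrarily large. So each partial sum $\sum_{i\le l}m_i$ is one of the values \eqref{val}.

\begin{lemma}\label{indep}
A non-zero element of $R$ is non-zero on one of these cylinders. The linear relations among the $e_i$ and $c_{j,k}$ are generated by the equalities $c_{j,k}=c_{j,k+1}$ with $k\notin h(\No)$.
\end{lemma}

\begin{proof}
These equalities hold, because $G_k=G_{k+1}$ for such $k$. Suppose that all the values \eqref{val} vanish. Then all $m_i$ are zero. For fixed $j$, the partial sums $N_l=\sum_{k\le l}n_{j,k}$ vanish for $l\in h(\No)$, and hence for all large $l$. Thus
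\[ \sum_kn_{j,k}c_{j,k}=\sum_{l\ge j}N_l(c_{j,l}-c_{j,l+1}), \]
as formal sums, and only $l\notin h(\No)$ contribute.
\end{proof}

\begin{proposition}\label{Xh}
The algebra $\Oo_{\X_h}$ is simple. There is an isomorphism $K_0(\Oo_{\X_h})\cong H_h$ which takes $[1]$ to $g_{-1}$, and the set of classes of non-negative functions in $C(\Xt_h,\Z)$ onto $H_h^+$.
\end{proposition}

\begin{proof}
Let $P\subseteq\Xt$ be clopen and non-empty. By Lemma \ref{ring}, some $\lambda_\nu1_P$ is a non-zero element of $R$. By Lemma \ref{indep}, $P$ then contains a set $\nu0^j10^{j'}1\,G_{j'}$. So every non-empty open invariant set contains some $G_k$.

A point of $\X$ either ends in $0^\infty$, or has gaps of strictly increasing lengths. In both cases one of its shifts lies in $G_k$. As $G_k$ is clopen in $\X$, whether $y\in\Xt$ lies in $G_k$ depends only on $\pi(y)$. So every orbit is dense. If $j_i\le h(j_{i+1})$ for all $i$, then $0^{j_1}10^{j_2}1\cdots$ is an aperiodic point of $\X$. Hence $\Oo_\X$ is simple by (S2).

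By \eqref{K} and Lemma \ref{ring}, $K_0(\Oo_\X)=R/(1-L)R$. In this group \eqref{act} gives $[c_{j,k}]=[\gamma_k]$ and $[e_{i+1}]=[e_i]-[\gamma_i]$, and the classes $[\gamma_k]$ satisfy \eqref{Hh}. So $g_k\mapsto[\gamma_k]$ defines a surjection $H_h\to K_0(\Oo_\X)$. By Lemma \ref{indep} we can define $\phi:R\to H_h$ by
\[ \phi(c_{j,k})=g_k,\qquad\phi(e_i)=g_{-1}-\sum_{0\le k<i}g_k. \]
Summing \eqref{Hh} gives
\begin{equation}\label{tel}
g_{-1}=g_k+\sum_{h(j)<k}g_j.
\end{equation}
Thus $\phi(\gamma_k)=g_k$, and \eqref{act} gives $\phi L=\phi$. So $\phi$ induces the inverse of our surjection.

Each $g_k$ is the class of a non-negative function. Conversely, since $L$ is positive, it suffices to show that $\phi(f)\in H_h^+$ for non-negative $f=\sum m_ie_i+\sum n_{j,k}c_{j,k}$. Choose $J$ larger than every $j$ with some $n_{j,k}\neq0$, and write $f=f1_{C(0^J)}+\sum_{j<J}fc_{j,j}$. Let $K$ be a large element of $h(\No)$.

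Each $fc_{j,j}$ is a non-negative combination of $c_{j,K}$ and of the differences $c_{j,l}-c_{j,l+1}$ with $l\in h(\No)$, because the coefficients are values \eqref{val}. The images $g_K$ and $g_l-g_{l+1}$ lie in $H_h^+$.

The remaining summand has the same class as $\lambda_{0^J}f=\sum m_ie_{i+J}$. The partial sums of the $m_i$ are non-negative, so this is a non-negative combination of $e_{K+J}$ and of differences $e_i-e_{i+1}$. We have $\phi(e_i-e_{i+1})=g_i$. Finally $\phi(e_i)\in H_h^+$, as one sees from \eqref{tel} by taking $k>h(j)$ for all $j<i$.
\end{proof}

\begin{lemma}\label{dim}
Let $(H,H^+,u)$ be a countable non-cyclic simple dimension group with order unit. Then $(H,H^+,u)\cong(H_h,H_h^+,g_{-1})$ for some $h$.
\end{lemma}

\begin{proof}
The group $H$ has dense image in the affine functions on its state space, and it has the strict order \cite[Chapter 14]{Go}. We write $\hat p$ for the image of $p$. This gives a division with remainder: for $p,\varepsilon>0$ in $H$ there are $N\ge2$ and $q,q'\in H$ with
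\begin{equation}\label{div}
p=Nq+q',\qquad\varepsilon>q>q'>0.
\end{equation}
Indeed, choose $N$ with $\hat p/N<\hat\varepsilon$, and then $q$ with $\hat p/(N+1)<\hat q<\hat p/N$.

Write $H$ as a limit of simplicial groups $\Z^{r_i}$ whose basis vectors have non-zero images in $H$. By simplicity, every element $>0$ is represented at all late stages by a vector with strictly positive entries. We construct free groups $\Lambda_n$ with finite ordered bases, and maps $\theta_n:\Lambda_n\to H$ which take these bases to strictly decreasing sequences of elements $>0$. Start with $\Lambda_0=\Z$ and $\theta_0(1)=u$.

Suppose that $\Lambda_n$ has the basis $\xi_1,\dots,\xi_r$. The elements
\begin{equation}\label{diff}
\xi_1-\xi_2,\ \dots,\ \xi_{r-1}-\xi_r,\ \xi_r
\end{equation}
form another basis, and their images are $>0$. For a large $i\ge n$, the map $\theta_n$ therefore lifts to a map $\Lambda_n\to\Z^{r_i}$ which annihilates $\ker\theta_n$ and takes \eqref{diff} to vectors with strictly positive entries.

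Let $p_1,\dots,p_{r_i}$ be the images in $H$ of the basis of $\Z^{r_i}$. Apply \eqref{div} successively to write $p_t=N_tq_t+q_t'$ with $q_1>q_1'>q_2>q_2'>\cdots>0$. Let $\Lambda_{n+1}$ be free on this list, with the evident map $\theta_{n+1}$. The expressions for the $p_t$ give a map $\Z^{r_i}\to\Lambda_{n+1}$, and by composition a map $\psi_n:\Lambda_n\to\Lambda_{n+1}$. It satisfies $\theta_{n+1}\psi_n=\theta_n$ and annihilates $\ker\theta_n$. It takes each element of \eqref{diff} to a vector with strictly positive entries, the first entry being at least $2$. The cone generated by the $q_t$ and $q_t'$ contains the $p_t$. Thus $H=\varinjlim(\Lambda_n,\psi_n)$, and $H^+$ is generated by the images of all the basis vectors.

List the bases of $\Lambda_0,\Lambda_1,\dots$ consecutively as $\zeta_0,\zeta_1,\dots$. The limit is the group on these generators with the relations $x=\psi_n(x)$, where $x$ runs through \eqref{diff}. There is exactly one such relation for each $l\ge0$, and it has the form
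\begin{equation}\label{zeta}
\zeta_l=\zeta_{l+1}+\sum_{k>l}N_{lk}\zeta_k,\qquad N_{lk}\ge0.
\end{equation}
If $\zeta_l$ is the last basis vector of $\Lambda_n$, we take the term $\zeta_{l+1}$ out of the first entry of $\psi_n(\zeta_l)$. The matrix $(N_{lk})$ has finite rows, and each column $k\ge1$ is non-zero.

Put $I_0=\{-1\}$, and divide $\No$ into consecutive intervals $I_1,I_2,\dots$ with $|I_k|=\sum_lN_{lk}$. Let $h$ take the value $\max I_l$ at exactly $N_{lk}$ points of $I_k$. Then $h(j)<j$. Each value is taken finitely often, so $h(j)\to\infty$. For $i\in I_l$ with $i<\max I_l$, the relation \eqref{Hh} says that $g_i=g_{i+1}$. So we may identify all $g_i$, $i\in I_l$, with $\zeta_l$. For $i=\max I_l$ the relation \eqref{Hh} then becomes \eqref{zeta}.
\end{proof}

We have now assembled everything needed for the simple case.

\begin{theorem}\label{simple}
A simple $C^*$-algebra $A$ is isomorphic to $\Oo_\X$ for some subshift $\X$ if and only if one of the following holds:
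\begin{itemize}
\item[a)] $A$ is a unital Kirchberg algebra which satisfies the UCT and has free $K_1$-group.
\item[b)] $A$ is a unital infinite-dimensional AF-algebra.
\end{itemize}
In case a), $\X$ can be chosen to be a surjective subshift with specification on four letters. In case b), it can be chosen on two letters, and it is never surjective.
\end{theorem}

\begin{proof}
Necessity, and the last assertion, follow from Proposition \ref{dich}. Case a) is realized by Theorem \ref{pi} and Remark \ref{spec}.

In case b), use Lemma \ref{dim} to identify $(K_0(A),K_0(A)^+,[1])$ with some $(H_h,H_h^+,g_{-1})$. By Proposition \ref{Xh}, $\Oo_{\X_h}$ is simple and has $K_0$-group $H_h$. Each state of $(H_h,H_h^+,g_{-1})$ defines an invariant measure on $\Xt_h$, and so is induced by a tracial state. In particular a tracial state exists, and $\Oo_{\X_h}$ is AF by Proposition \ref{dich}.

The positive cone of $K_0(\Oo_{\X_h})$ contains $H_h^+$. Conversely, a non-zero element of this cone is strictly positive on every tracial state, by simplicity. It is then strictly positive on every state of $H_h$, and so lies in $H_h^+$. Thus the two AF-algebras have the same ordered $K_0$-group with unit, and they are isomorphic \cite{El}.
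\end{proof}

\begin{remark}\label{car}
Take $h(j)=j-1$. Then $\X_h$ consists of the binary sequences in which the successive blocks of zeros terminated by a one, starting with the initial block, have strictly increasing lengths. The relations \eqref{Hh} read $g_k=2g_{k+1}$. So $H_h=\Z[\frac12]$ with unit $1$, and $\Oo_{\X_h}$ is the CAR algebra.
\end{remark}

\begin{remark}
A simple graph algebra is AF or a UCT Kirchberg algebra with free $K_1$-group, and all such algebras occur up to stable isomorphism \cite{DT,Dr,Sz}. So Theorem \ref{simple} says that the simple algebras of subshifts are exactly the unital, simple, infinite-dimensional algebras which are stably isomorphic to graph algebras.
\end{remark}

\end{document}
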